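# A one-cut proof of the Damek–Zienkiewicz theorem on triangular affine recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\overset d=AX+B$, where $A$ is a $2\times2$ upper triangular random matrix with equal diagonal entries. Damek and Zienkiewicz showed that the first coordinate of $X$ has a tail of order $t^{-\alpha}(\log t)^{\alpha}$ or $t^{-\alpha}(\log t)^{\alpha/2}$. We prove both exact asymptotics by one short argument, under weaker hypotheses. The series for $X$ is cut once. The remainder is a rescaled copy of $X$, and an elementary maximum principle controls it.

## 1. The theorem

Let $(a_k,y_k,b_{1,k},b_{2,k})$, $k\ge1$, be independent copies of a random vector $(a,y,b_1,b_2)$ with $a>0$. Its coordinates may be dependent. Put

$$
A_k=a_k\begin{pmatrix}1&y_k\\0&1\end{pmatrix},\quad 
B_k=\begin{pmatrix}b_{1,k}\\ b_{2,k}\end{pmatrix},\quad
\Pi_k=a_1\cdots a_k,\quad Y_k=y_1+\dots+y_k,
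$$

with $\Pi_0=1$ and $Y_0=0$. The solution $X=\sum_{k\ge0}A_1\cdots A_kB_{k+1}$ of $X\overset d=AX+B$ has coordinates

$$
X_1=\sum_{k\ge0}\Pi_k\,(b_{1,k+1}+Y_kb_{2,k+1}),\qquad X_2=\sum_{k\ge0}\Pi_k\,b_{2,k+1}. \tag{1}
$$

We assume that for some $\alpha>0$:

* **(H1)** $\log a$ is non-arithmetic, $\mathbb E a^\alpha=1$, $\rho:=\mathbb E a^\alpha\log a<\infty$, and $\mathbb E(|b_1|^\alpha+|b_2|^\alpha)<\infty$.
* **(H2)** $\mathbb E(a^p+|ay|^p+|b_2|^p)<\infty$ for some $p>\alpha$.

By the scalar Kesten–Goldie theorem, the limits $c_\pm=\lim_{t\to\infty}t^\alpha\,\mathbb P(\pm X_2>t)$ exist. Write $z^\pm=\max(\pm z,0)$, and let $N$ be a standard normal variable.

**Theorem 1.** *Assume* (H1), (H2) *and* $\mathbb E a^\alpha|y|<\infty$. *Put* $s=\mathbb E a^\alpha y$.

*(i) We have*
$$
\lim_{t\to\infty}\frac{t^\alpha\,\mathbb P(\pm X_1>t)}{(\log t)^{\alpha}}=\rho^{-\alpha}\big(c_\pm (s^+)^\alpha+c_\mp(s^-)^\alpha\big).
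$$

*(ii) If $s=0$ and $\sigma^2:=\mathbb E a^\alpha y^2<\infty$, then*
$$
\lim_{t\to\infty}\frac{t^\alpha\,\mathbb P(\pm X_1>t)}{(\log t)^{\alpha/2}}=(c_++c_-)\,\rho^{-\alpha/2}\sigma^\alpha\,\mathbb E (N^+)^\alpha .
$$

### Previous results

The theorem is due to Damek and Zienkiewicz [DZ, Theorems 2.13 and 2.15]. Besides (H1) and (H2), they assume that $\log a$ is non-lattice, that $c_++c_->0$, and that $\mathbb E a^\alpha|y|^r<\infty$ for some $r\ge3$. They need $r>\alpha$ in (i) and $r>2\alpha+1$ in (ii).

Their proof isolates the terms of (1) whose index is within $D\sqrt{\log t\,\log\log t}$ of the critical time $\rho^{-1}\log t$. It estimates the two outer ranges and then decomposes this window further. It uses a non-uniform Berry–Esseen bound and Petrov's precise large deviation theorem.

The simplest earlier proof known to me is that of Damek and Matsui [DM, Theorem 3.3], who also allow $a$ to change sign. They assume that $\log|a|$ is non-lattice, that $\sigma^2<\infty$, and that all entries of $A$ and $B$ have a moment of order greater than $\alpha$. They reduce the problem to the $\alpha$-th moments of $(\Pi_nY_n)^\pm$, with $n$ of order $\log t$. They evaluate these by a change of measure and the central limit theorem with convergence of moments. In both papers the main work is to justify the reduction to a main term.

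*The constants.* The arXiv text of [DZ] prints $\rho^{\alpha}$ and $\rho^{\alpha/2}$. This comes from writing $n/\log t\to\rho$ for $n\sim\rho^{-1}\log t$. It also omits the factor $\sigma^\alpha$ when a certain covariance matrix is singular, although the scaling $y\mapsto\lambda y$ forces that factor. Theorem 1 gives the corrected constants, which agree with the one-sided limits in [DM].

### What is new

The main term and its evaluation by a change of measure come from [DZ] and [DM]. The new part is the reduction to that term.

We cut (1) once, at a fraction $1-\delta$ of the critical time. What follows the cut is exactly the main term plus $\Pi_nX_1'$, where $X_1'$ is a copy of $X_1$. We never expand this copy. It only has to reach a level of about $t^\delta$, so its logarithmic factor is smaller by a power of $\delta$. A maximum principle turns this gain into an upper bound of the correct order. That bound then shows that the copy is negligible as $\delta\to0$.

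The proof therefore needs no window around the critical time, no estimate of individual terms beyond the cut, no rate in the central limit theorem, and no precise large deviations. It treats (i) and (ii) together and is complete at the end of Section 3. Section 4 gives some by-products, including the removal of (H2) from the theorems of [DZ].

## 2. Standard tools

**The scalar theorem** ([K], [G, Theorem 4.1]). Let $(a_k,q_k)$ be i.i.d., with $a$ as in (H1) and $\mathbb E|q_1|^\alpha<\infty$. Let $S=\sum_{k\ge0}\Pi_kq_{k+1}$. Then both functions $t^\alpha\mathbb P(\pm S>t)$ have finite limits as $t\to\infty$. In particular, they are bounded on $(0,\infty)$.

**Moments.** The function $m(\beta)=\mathbb E a^\beta$ is strictly convex where finite, and $m(0)=m(\alpha)=1$. Hence $m<1$ on $(0,\alpha)$, $m>1$ beyond $\alpha$, and $\rho>0$. By independence,

$$
\mathbb E\,|\Pi_k\,y_j\,b_{2,k+1}|^\beta=m(\beta)^{k-1}\,\mathbb E|ay|^\beta\,\mathbb E|b_2|^\beta,\qquad 1\le j\le k. \tag{2}
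$$

Also $\mathbb E|\Pi_kb_{i,k+1}|^\beta=m(\beta)^k\,\mathbb E|b_i|^\beta$. For $0<\beta<\min(1,\alpha)$ all these moments are summable, so the series (1) converge absolutely almost surely.

**Change of measure.** Let $\mathbb Q$ be the law under which the vectors $(a_k,y_k,b_{1,k},b_{2,k})$ are i.i.d., with their original distribution weighted by $a^\alpha$. For any function $F\ge0$ of the first $n$ vectors,

$$
\mathbb E[\Pi_n^\alpha F]=\mathbb E_{\mathbb Q}F .
$$

Under $\mathbb Q$, the variable $\log a$ has mean $\rho$ and $y$ has mean $s$. Moreover $\mathbb E_{\mathbb Q}|y|^\alpha=\mathbb E|ay|^\alpha<\infty$. Since $\mathbb E_{\mathbb Q}a^{-\alpha}=1$, the variable $(\log a)^-$ has moments of all orders under $\mathbb Q$.

**The random walk.** We need the following property of $Y_n$, for some $\kappa>0$.

* **(W)** Under $\mathbb Q$, the variables $Z_n=Y_n/n^\kappa$ converge in law to some $Z$, and $(|Z_n|^\alpha)_{n\ge1}$ is uniformly integrable.

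In case (i), (W) holds with $\kappa=1$ and $Z=s$, by the law of large numbers in $L^{\max(1,\alpha)}$.

In case (ii), it holds with $\kappa=1/2$ and $Z=\sigma N$, by the central limit theorem. To see the uniform integrability, recall the Marcinkiewicz–Zygmund bound $\|\xi_1+\dots+\xi_n\|_q\le C_q\sqrt n\,\|\xi_1\|_q$ for centred i.i.d. variables and $q\ge2$. Take $q=\max(2,\alpha)$. Write $y=y'+y''$ with both parts centred, $y'$ bounded and $\|y''\|_q\le\eta$. Then $Z_n$ is the sum of a sequence bounded in $L^{2q}$ and a sequence of $L^q$-norm at most $C_q\eta$. Since $\eta>0$ is arbitrary, $(|Z_n|^q)$ is uniformly integrable.

## 3. Proof of Theorem 1

Put $\gamma=\alpha\kappa$ and

$$
g(t)=t^{-\alpha}(1+\log^+t)^\gamma\quad(t>0),\qquad 
L=\rho^{-\gamma}\big(c_+\mathbb E(Z^+)^\alpha+c_-\mathbb E(Z^-)^\alpha\big).
$$

We show that (H1), (H2) and (W) imply

$$
\lim_{t\to\infty}\frac{\mathbb P(X_1>t)}{g(t)}=L. \tag{3}
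$$

This gives the upper tails in (i) and (ii). Replacing $(y,b_1)$ by $(-y,-b_1)$ changes $(X_1,X_2,Z)$ into $(-X_1,X_2,-Z)$ and gives the lower tails.

### Step 1. One cut

Fix $\delta\in(0,1)$ and let $n=n(t)=\lfloor(1-\delta)\rho^{-1}\log t\rfloor$. Splitting (1) at $k=n$ gives

$$
X_1=U+V+\Pi_nX_1', \tag{4}
$$

where

$$
U=\sum_{k<n}\Pi_k(b_{1,k+1}+Y_kb_{2,k+1}),\qquad V=\Pi_nY_nX_2'.
$$

Here $X'=(X_1',X_2')$ is defined by (1) from the vectors of index greater than $n$. It is a copy of $X$, independent of the first $n$ vectors. By the strong law of large numbers,

$$
\frac{\log(t/\Pi_n)}{\log t}\longrightarrow\delta\qquad\mathbb Q\text{-a.s. as }t\to\infty. \tag{5}
$$

**Lemma.** *For each fixed $x>0$, as $t\to\infty$:*

* (a) $\ \mathbb P(|U|>xt)/g(t)\to0$;
* (b) $\ \mathbb P(V>xt)/g(t)\to x^{-\alpha}(1-\delta)^\gamma L$, *and* $\mathbb P(|V|>xt)=O(g(t))$;
* (c) $\ \mathbb E\,g(xt/\Pi_n)/g(t)\to x^{-\alpha}\delta^\gamma$.

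*Proof.* (a) We have

$$
|U|\le\sum_{k\ge0}\Pi_k|b_{1,k+1}|+\sum_{1\le j\le k<n}|\Pi_k\,y_j\,b_{2,k+1}| .
$$

By the scalar theorem, the first sum exceeds $xt/2$ with probability $O(t^{-\alpha})=o(g(t))$.

Since $\log m(\beta)/(\beta-\alpha)\to\rho$ as $\beta\downarrow\alpha$, we can fix $\beta\in(\alpha,p]$ and $\eta>0$ such that $(1-\delta)\rho^{-1}\log m(\beta)\le\beta-\alpha-\eta$. Then $m(\beta)^n\le t^{\beta-\alpha-\eta}$. If the second sum exceeds $xt/2$, one of its at most $n^2$ terms exceeds $xt/(2n^2)$. By (2) and Markov's inequality, this has probability

$$
O\big(n^{2+2\beta}\,m(\beta)^n\,t^{-\beta}\big)=O\big(n^{2+2\beta}\,t^{-\alpha-\eta}\big)=o(g(t)).
$$

(b) This is the computation behind Breiman's lemma [B]. The functions $h_\pm(u)=u^\alpha\mathbb P(\pm X_2>u)$ are bounded and tend to $c_\pm=:h_\pm(\infty)$. Put $T=xt/(\Pi_n|Y_n|)\in(0,\infty]$. Conditioning on the first $n$ vectors and changing the measure gives

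$$
\mathbb P(V>xt)=(xt)^{-\alpha}n^\gamma\;\mathbb E_{\mathbb Q}\big[(Z_n^+)^\alpha h_+(T)+(Z_n^-)^\alpha h_-(T)\big].
$$

By (5) and the tightness of $Y_n/n^\kappa$, we have $T\to\infty$ in $\mathbb Q$-probability. So by (W), the integrand is uniformly integrable and converges in law to $c_+(Z^+)^\alpha+c_-(Z^-)^\alpha$. Since $n\sim(1-\delta)\rho^{-1}\log t$, the limit follows. The same formula with $h_+$ and $h_-$ exchanged shows that $\mathbb P(-V>xt)=O(g(t))$.

(c) Changing the measure gives, for $t\ge1$,

$$
\frac{\mathbb E\,g(xt/\Pi_n)}{g(t)}=x^{-\alpha}\,\mathbb E_{\mathbb Q}\left[\Big(\frac{1+\log^+(xt/\Pi_n)}{1+\log t}\Big)^{\gamma}\right].
$$

The inner fraction tends to $\delta$ by (5). It is bounded in every $L^q(\mathbb Q)$, $1\le q<\infty$, by Minkowski's inequality and the bound
$$\log^+(xt/\Pi_n)\le\log^+(xt)+\sum_{j\le n}(\log a_j)^-.$$
Hence the expectation tends to $\delta^\gamma$. ∎

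### Step 2. A maximum principle

Let $G(t)=\mathbb P(|X_1|>t)$. We claim that, for some constant $K$,

$$
G(t)\le Kg(t)\qquad\text{for all }t>0. \tag{6}
$$

Choose $\delta$ with $3^\alpha\delta^\gamma<1/2$. By (4) and the Lemma with $x=1/3$, there are $C>0$ and $t_0>1$ such that, for $t\ge t_0$,

$$
G(t)\le Cg(t)+\mathbb E\,G\Big(\frac{t}{3\Pi_n}\Big),\qquad 
\mathbb E\,g\Big(\frac{t}{3\Pi_n}\Big)\le\frac{g(t)}2. \tag{7}
$$

Let $K=\max(t_0^\alpha,\,2C+2)$ and $M=\sup_{t>0}\,(G(t)-Kg(t))\le1$. Inserting $G\le M+Kg$ into the right side of (7) gives $G(t)\le M+(C+K/2)g(t)$. Therefore

$$
G(t)-Kg(t)\le M-g(t)\qquad(t\ge t_0).
$$

Suppose that $M>0$, and choose $t_1>t_0$ with $G(t_1)\le M/2$. Since $g(t)\ge t^{-\alpha}$, the function $G-Kg$ is at most $0$ on $(0,t_0]$, at most $M-t_1^{-\alpha}$ on $[t_0,t_1]$, and at most $M/2$ on $[t_1,\infty)$. Its supremum is then less than $M$, a contradiction. This proves (6).

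### Step 3. Conclusion

The bound (6) does not involve $\delta$, so we now let $\delta\in(0,1)$ be arbitrary. Fix $\varepsilon\in(0,1/2)$. By (4) and (6),

$$
\mathbb P(|X_1-V|>2\varepsilon t)\le\mathbb P(|U|>\varepsilon t)+K\,\mathbb E\,g(\varepsilon t/\Pi_n)=:e(t).
$$

Hence

$$
\mathbb P\big(V>(1+2\varepsilon)t\big)-e(t)\le\mathbb P(X_1>t)\le\mathbb P\big(V>(1-2\varepsilon)t\big)+e(t).
$$

By (a) and (c), $e(t)/g(t)\to K\varepsilon^{-\alpha}\delta^\gamma$. By (b), every limit point of $\mathbb P(X_1>t)/g(t)$ therefore lies between

$$
\frac{(1-\delta)^\gamma L}{(1+2\varepsilon)^{\alpha}}-\frac{K\delta^\gamma}{\varepsilon^\alpha}
\qquad\text{and}\qquad
\frac{(1-\delta)^\gamma L}{(1-2\varepsilon)^{\alpha}}+\frac{K\delta^\gamma}{\varepsilon^\alpha}.
$$

Let $\delta\to0$ and then $\varepsilon\to0$. This proves (3) and Theorem 1. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

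**Signed diagonal.** Suppose that $a\ne0$ a.s. and $\mathbb P(a<0)>0$. Replace $a$ and $\Pi_k$ by $|a|$ and $|\Pi_k|$ everywhere, except in the definitions of $A_k,X,U,V$ and in (4). The scalar theorem still holds, now with $c_+=c_-$ [G, Theorem 4.1]. The only change in the proof is that $h_+$ and $h_-$ are exchanged on $\{\Pi_n<0\}$ in (b), which does not affect the limit. So the proof also covers the signed case in [DM, Theorem 3.3].

**Other powers of the logarithm.** Formula (3) holds whenever (H1), (H2) and (W) do. For example, let $y$ be independent of $a$ and symmetric $\nu$-stable, with $\alpha<\nu<2$. Then (W) holds with $\kappa=1/\nu$ and $Z\overset d=y$, and the logarithmic factor is $(\log t)^{\alpha/\nu}$.

**Removing (H2).** The theorems of [DZ] already assume the moment condition in the next statement. Their hypothesis (H2) can therefore be deleted.

**Theorem 2.** *Theorem 1 remains true if* (H2) *is replaced by the condition $\mathbb E a^\alpha|y|^r<\infty$ for some $r>\alpha$.*

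*Proof.* We still have $\mathbb E|ay|^\alpha<\infty$. Apart from this, (H2) was used only in part (a) of the Lemma, for the terms containing $b_2$. Fix $x>0$ and put

$$
u=xt/n^\kappa,\qquad W=n^{-\kappa}\sum_{k<n}\Pi_k|Y_k||b_{2,k+1}|.
$$

Since $x$ is arbitrary and $u^{-\alpha}=O(g(t))$, it suffices to prove $\mathbb P(W>2u)=o(u^{-\alpha})$.

Let $R=\sum_{k\ge0}\Pi_k|b_{2,k+1}|$. Write $R=R_j+\Pi_jR^{(j)}$, where $R_j$ is the sum over $k<j$ and $R^{(j)}$ is a copy of $R$ independent of the first $j$ vectors. By the scalar theorem, $h(v)=v^\alpha\mathbb P(R>v)$ is bounded and has a limit $c$. For each fixed $\lambda>0$, (5) gives

$$
(\lambda u)^\alpha\,\mathbb P\big(\Pi_nR^{(n)}\le\lambda u<R\big)=h(\lambda u)-\mathbb E_{\mathbb Q}\,h(\lambda u/\Pi_n)\longrightarrow c-c=0 .
$$

Let $J$ be a positive integer. If $R_n>\lambda u$ and $R\le J\lambda u$, then the interval $[\Pi_nR^{(n)},R)$ contains one of the points $\lambda u,2\lambda u,\dots,J\lambda u$. Thus $\limsup u^\alpha\mathbb P(R_n>\lambda u)\le c(J\lambda)^{-\alpha}$. Letting $J\to\infty$,

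$$
\mathbb P(R_n>\lambda u)=o(u^{-\alpha})\qquad\text{for every }\lambda>0. \tag{8}
$$

Next let $\tau_i=\inf\{k:|Y_k|>2^in^\kappa\}$. We may assume $r\ge1$ in case (i) and $r\ge2$ in case (ii). Then $n^{-\kappa}\max_{k\le n}|Y_k|$ is bounded in $L^r(\mathbb Q)$. This follows from Minkowski's inequality in case (i), and from the Doob and Marcinkiewicz–Zygmund inequalities in case (ii). Summing over the possible values of $\tau_i$ and changing the measure, we get, for all $v>0$,

$$
\mathbb P\big(\tau_i<n,\ \Pi_{\tau_i}R^{(\tau_i)}>v\big)\le \|h\|_\infty\,v^{-\alpha}\,\mathbb Q(\tau_i<n)\le Cv^{-\alpha}2^{-ir}, \tag{9}
$$

with $C$ independent of $i$, $v$ and $t$.

For any integer $I\ge2$ we have $n^{-\kappa}|Y_k|\le2^I+\sum_{i\ge I}2^i\mathbf 1\{\tau_i\le k\}$. Hence

$$
W\le2^IR_n+\sum_{i\ge I}2^i\,\mathbf 1\{\tau_i<n\}\,\Pi_{\tau_i}R^{(\tau_i)}.
$$

Apply (8) with $\lambda=2^{-I}$ and (9) with $v=2^{-i}i^{-2}u$. Since $\sum_{i\ge2}i^{-2}<1$,

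$$
\limsup_{t\to\infty}u^\alpha\,\mathbb P(W>2u)\le C\sum_{i\ge I}i^{2\alpha}\,2^{-i(r-\alpha)}.
$$

The right side tends to $0$ as $I\to\infty$. ∎

## References

Theorem numbers for [DM] and [DZ] refer to the arXiv versions.

[B] L. Breiman, On some limit theorems similar to the arc-sin law, *Theory Probab. Appl.* 10 (1965), 323–331.

[DM] E. Damek and M. Matsui, Tails of bivariate stochastic recurrence equation with triangular matrices, *Stochastic Process. Appl.* 150 (2022); arXiv:2110.04546.

[DZ] E. Damek and J. Zienkiewicz, Affine stochastic equation with triangular matrices, *J. Difference Equ. Appl.* 24 (2018); arXiv:1806.08985.

[G] C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991), 126–166.

[K] H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973), 207–248.
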